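\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,breaklinks]{hyperref}
\hypersetup{linkcolor=black,citecolor=blue,urlcolor=black}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Tor}{Tor}
\renewcommand{\phi}{\varphi}
\newcommand{\longto}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main-thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Koszul Algebras with Four Relations]{Betti Tables of Koszul Algebras with Four Relations via a Bourbaki Ideal}
\author{Claude}
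\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mantero and Mastroeni proved that a Koszul algebra defined by a height two ideal of four quadrics has one of four Betti tables. We give a short proof of their theorem. Apart from one elementary case, the syzygy module of the ideal modulo two linear syzygies is isomorphic to an unmixed ideal of height two and multiplicity at most two, and the Betti table can be read off from the resolution of this ideal. The method also shows that the Koszul hypothesis can be weakened to the existence of two independent linear syzygies.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $k$, and let $R=S/I$ be a graded quotient. The ring $R$ is called \emph{Koszul} when the minimal free resolution of $k$ over $R$ is linear. Quadratic monomial ideals define Koszul algebras, and the Taylor resolution bounds their Betti numbers by binomial coefficients. Avramov, Conca, and Iyengar asked whether the Koszul property alone implies this bound.

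\begin{question}[{\cite[6.5]{ACI}}]\label{question}
Let $R=S/I$ be Koszul, with $I$ minimally generated by $g$ quadrics. Is $\beta_i^S(R)\leq\binom{g}{i}$ for every $i$?
\end{question}

The answer is easily seen to be yes when $\hgt I$ is $1$ or $g$. Boocher, Hassanzadeh, and Iyengar \cite{BHI} proved the bound for $g\leq 3$, and Mastroeni \cite{Mas} proved it when $\hgt I=g-1$. For $g=4$ this leaves the ideals of height two, which Mantero and Mastroeni settled with the following theorem. Our purpose is to give a simpler proof of it.

\begin{main-thm}[{\cite[4.7]{MM1}}]
Suppose that $I$ has height two and is minimally generated by four quadrics. If $R=S/I$ is Koszul, then it has one of the following Betti tables over $S$:
\[
\begin{array}{rlrl}
\textnormal{(i)} &
\begin{array}{c|cccc}
 &0&1&2&3\\ \hline
0&1&-&-&-\\
1&-&4&4&1
\end{array}
&\qquad\textnormal{(iii)} &
\begin{array}{c|cccc}
 &0&1&2&3\\ \hline
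0&1&-&-&-\\
1&-&4&3&-\\
2&-&-&1&1
\end{array}
\\[7ex]
\textnormal{(ii)} &
\begin{array}{c|ccccc}
 &0&1&2&3&4\\ \hline
0&1&-&-&-&-\\
1&-&4&3&1&-\\
2&-&-&3&3&1
\end{array}
&\qquad\textnormal{(iv)} &
\begin{array}{c|ccccc}
 &0&1&2&3&4\\ \hline
0&1&-&-&-&-\\
1&-&4&2&-&-\\
2&-&-&4&4&1
\end{array}
\end{array}
\]
Consequently, $\beta_i^S(R)\leq\binom{4}{i}$ for every $i$.
\end{main-thm}

The only earlier proof we know of is the one in \cite{MM1}; the structure theorem in its sequel \cite{MM2} takes the result as input. That proof first uses linkage to bound the multiplicity $e(R)$ by two. Most of the work then goes into showing that $\pd_S R\leq 4$ when $e(R)=1$. This is done by a case analysis based on the normal forms for matrices of linear forms in \cite{HMMS}, the theory of 1-generic matrices, and further linkage. The tables are finally extracted from the Hilbert series with the help of several restrictions on the Betti numbers of Koszul algebras.

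We replace these steps by one exact sequence. Let $Z$ be the syzygy module of $I$, which has rank three, and choose two independent linear syzygies. If the minors of the $4\times 2$ matrix that they form have a common factor, then so do three independent quadrics of $I$, and the resolution is immediate. Otherwise, dividing $Z$ by the two syzygies gives
\[
0\longto S(-3)^2\longto Z\longto J(-2)\longto 0,
\]
where $J$ is an ideal of height two with $e(R)+e(S/J)=3$. The gain is that $J$, unlike $I$, is always unmixed. Its three possible resolutions give tables (i), (iii), and (iv). We quote just one fact about Koszul algebras, Proposition \ref{koszul}, which holds for any height and any number of generators.

Sequences of this kind go back to Bourbaki \cite[VII, \S 4.9]{Bou}. For syzygy modules of rank two, dividing by a syzygy of least degree and comparing multiplicities and resolutions is the method of Jardim, Nejad, and Simis \cite{JNS}; see also \cite{JMN,JMNR}. The unmixed ideals of height two and multiplicity two were listed by Engheta \cite{Eng}. His list is applied in \cite{MM1} to the unmixed part of $I$, whereas we apply it to $J$. The idea of starting from two linear syzygies, and the resolutions in Proposition \ref{easy}, also come from \cite{MM1}. We prove everything that we need from these sources.

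\begin{notation}
Extending the ground field preserves heights, Betti numbers, and the Koszul property, so we take $k$ to be algebraically closed. Its characteristic is arbitrary. A Betti table displays $\beta_{i,i+j}^S(R)=\dim_k\Tor_i^S(R,k)_{i+j}$ in column $i$ and row $j$.

From now on, $I=(q_1,q_2,q_3,q_4)$ is a height two ideal generated by four linearly independent quadrics, and $R=S/I$. Let $F=S(-2)^4$ have basis $e_1,\dots,e_4$, define $\partial\colon F\to S$ by $\partial e_i=q_i$, and set $Z=\ker\partial$. We view elements of $F$ as column vectors. No nonzero constant vector is a syzygy, so $Z_j=0$ for $j\leq 2$. The \emph{linear syzygies} are the elements of $Z_3$, and the \emph{Koszul syzygies} are the elements $\kappa_{ij}=q_ie_j-q_je_i$ of $Z_4$. Independence means linear independence over $k$ unless we say otherwise.
\end{notation}

In \S\ref{background} we collect preliminaries and find the two linear syzygies. The case of a common factor is treated in \S\ref{common}, and \S\ref{bourbaki} constructs $J$ and completes the proof. In \S\ref{extension}, which is not needed for the Main Theorem, we weaken the Koszul hypothesis.

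\section{Background}\label{background}

\subsection{Primitive Vectors}

A nonzero vector of polynomials is \emph{primitive} if its entries have no nonconstant common factor. For example, $(q_1,\dots,q_4)$ is primitive because $\hgt I=2$. We identify the exterior product $\phi_1\wedge\phi_2$ of two column vectors with the vector of $2\times 2$ minors of the matrix $[\phi_1\ \phi_2]$.

\begin{lemma}\label{primitive}
Let $T$ be a standard graded polynomial ring over $k$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $u\in T^m$ is primitive and $au\in T^m$ for some $a$ in the fraction field of $T$, then $a\in T$.
\item If $\phi_1,\phi_2\in T^m$ are independent vectors of linear forms with $\phi_1\wedge\phi_2=0$, then $\phi_i=v_iu$ for a nonzero constant vector $u$ and independent linear forms $v_1,v_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the denominator of $a$ in lowest terms divides every entry of $u$. For (b), write $\phi_1=v_1u$ with $u$ primitive and homogeneous. By (a), we have $\phi_2=v_2u$ with $v_2\in T$. The forms $v_1,v_2$ are independent and have the same degree, which is at most one. Hence they are linear and $u$ is constant.
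\end{proof}

\subsection{Unmixed Ideals of Small Multiplicity}

An ideal is \emph{unmixed} if all of its associated primes have the same height. We use two textbook facts about multiplicity. The first is the associativity formula \cite[4.7.8]{BH}: for a proper graded ideal $J$,
\[
e(S/J)=\sum_P\length(S_P/J_P)\,e(S/P),
\]
where $P$ runs over the primes containing $J$ with $\hgt P=\hgt J$. The second is that a graded prime $P$ containing no nonzero linear form has $e(S/P)\geq\hgt P+1$ \cite[18.12]{Har}. The next lemma is a form of \cite[Prop.~11]{Eng}.

\begin{lemma}\label{small}
Let $J\subseteq S$ be an unmixed graded ideal of height two with $e(S/J)\leq 2$. Then one of the following holds:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $J=(x,f)$ is a complete intersection with $\deg x=1$ and $\deg f=e(S/J)$.
\item $J=(x,y)(z,w)$ for independent linear forms $x,y,z,w$.
\item $J=P^2+(h)$, where $P=(x,y)$ for independent linear forms $x,y$, and $h\in P\setminus P^2$ is a form of degree at least two.
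\end{enumerate}
In case \textnormal{(b)}, and in case \textnormal{(c)} when $\deg h=2$, the minimal free resolution of $J$ has the form
\begin{equation}\label{441}
0\longto S(-4)\longto S(-3)^4\longto S(-2)^4.
\end{equation}
\end{lemma}

\begin{proof}
If $J$ contains a linear form $x\neq0$, then $J/(x)$ is an unmixed ideal of height one in the polynomial ring $S/(x)$. It is therefore principal, and (a) holds. By the second fact above, this applies whenever $J$ is prime. In particular, a graded prime of height two and multiplicity one is generated by two linear forms.

Now assume $J_1=0$, so that $J$ is not prime. The associativity formula leaves two possibilities. The first is that $J=(x,y)\cap(z,w)$ for linear forms $x,y,z,w$. These are independent because $J_1=0$, so (b) holds. The tensor product of the resolutions of the ideals $(x,y)$ and $(z,w)$ gives \eqref{441}.

The second is that $J$ is primary to a prime $P=(x,y)$ generated by linear forms, with $\length(S_P/J_P)=2$. Then $P^2\subseteq J$, and $P/J$ is torsion-free of rank one over $T=S/P$. Hence the kernel $J/P^2$ of the surjection $T(-1)^2\cong P/P^2\to P/J$ has rank one and contains a primitive homogeneous vector. This vector generates the kernel by Lemma \ref{primitive}(a), which proves (c). If $\deg h=2$, there is an exact sequence $0\to P^2\to J\to T(-2)\to0$. Its outer terms are resolved by $0\to S(-3)^2\to S(-2)^3$ and by the shifted Koszul complex on $x,y$. The horseshoe lemma yields \eqref{441}, which is minimal because it is linear.
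\end{proof}

\subsection{Syzygies of Koszul Algebras}

The Koszul property enters only through the following general fact, which is a consequence of \cite[3.1]{ACI}.

\begin{prop}[{\cite[2.8]{Mas}}]\label{koszul}
If independent quadrics define a Koszul algebra, then their module of syzygies is generated by linear syzygies and Koszul syzygies.
\end{prop}

The next lemma is a case of \cite[2.4]{MM1}, where it is deduced from the classification of Koszul algebras with a single linear syzygy. We prove it by localizing.

\begin{lemma}\label{two}
If $R$ is Koszul, then $I$ has two independent linear syzygies.
\end{lemma}

\begin{proof}
Let $P$ be a minimal prime of $I$ of height two. We claim that $I\not\subseteq P^2S_P$. Suppose otherwise, and choose a regular sequence of two quadrics $q,q'$ in $I$. The associativity formula gives
\[
4=e(S/(q,q'))\geq\length(S_P/P^2S_P)\,e(S/P)=3e(S/P).
\]
Thus $e(S/P)=1$, and $P$ is generated by two linear forms. Then $P^2$ is $P$-primary, so $I\subseteq P^2$. This is impossible, as $P^2$ contains only three independent quadrics.

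By the claim, the quotient of $S_P$ by a suitable element of $I$ is a discrete valuation ring, so $I_P$ is generated by two elements. Let $K$ be the residue field of $S_P$. The exact sequence
\[
Z\otimes_S K\longto K^4\longto I\otimes_S K\longto 0
\]
shows that the image of $Z$ spans a subspace of $K^4$ of dimension at least two. The Koszul syzygies map to zero, so this subspace is spanned by the images of linear syzygies by Proposition \ref{koszul}.
\end{proof}

\section{The Common Factor Case}\label{common}

\begin{lemma}\label{factor}
Let $\phi_1,\phi_2$ be independent linear syzygies of $I$ such that $\phi_1\wedge\phi_2$ is not primitive. Then $I=xL+(q)$, where $x$ is a linear form, $q$ is a quadric, and $L$ is an ideal generated by three independent linear forms.
\end{lemma}

\begin{proof}
We first show that some linear form $f\neq0$ divides all $2\times2$ minors of $[\phi_1\ \phi_2]$. If not, the minors are scalar multiples of one irreducible quadric and are not all zero. Number the rows $r_1,\dots,r_4$ so that the minor on $r_1,r_2$ is nonzero. By Cramer's rule, $r_j=a_jr_1+b_jr_2$ with $a_j,b_j\in k$ for $j=3,4$. The relation $\sum q_jr_j=0$ then forces $q_1+a_3q_3+a_4q_4=0$, a contradiction.

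The vectors $\phi_1,\phi_2$ stay independent modulo $f$. Otherwise some nonzero linear syzygy would equal $fc$ with $c$ constant, and $c$ would be a syzygy. By Lemma \ref{primitive}(b) over $S/(f)$, we can therefore write
\[
\phi_i=v_iu+fc_i\qquad(i=1,2),
\]
where $u\neq 0$, $c_1$, $c_2$ are constant vectors and $f,v_1,v_2$ are independent linear forms. Applying $\partial$ gives $v_i\,\partial u=-f\,\partial c_i$. Hence $\partial u=fx$ for a linear form $x\neq0$, and $\partial c_i=-v_ix$. So $I$ contains the three independent quadrics $xf,xv_1,xv_2$, and we take $L=(f,v_1,v_2)$.
\end{proof}

Such ideals are resolved as in \cite[3.3]{MM1}.

\begin{prop}\label{easy}
If $I=xL+(q)$ as in Lemma \ref{factor}, then $R$ has Betti table \textnormal{(i)} or \textnormal{(ii)}.
\end{prop}

\begin{proof}
The ideal $xL\cong L(-1)$ is resolved by $0\to S(-4)\to S(-3)^3\to S(-2)^3$. Since $\hgt I=2$, the form $x$ does not divide $q$, and so $(xL:q)=x(L:q)$.

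If $q\in L$, it follows that $I/xL\cong(S/(x))(-2)$. The horseshoe lemma then resolves $I$ in the form \eqref{441}, which is table (i). If $q\notin L$, then $q$ is a nonzerodivisor on $S/xL$ because $L$ is prime. Tensoring the minimal resolution of $S/xL$ with the Koszul complex on $q$ gives table (ii).
\end{proof}

\section{The Bourbaki Ideal and Betti Tables}\label{bourbaki}

We come to the central step, in which $R$ need not be Koszul.

\begin{thm}\label{key}
Let $\phi_1,\phi_2$ be linear syzygies of $I$ such that $\phi_1\wedge\phi_2$ is primitive. Then there is an exact sequence of graded modules
\begin{equation}\label{sequence}
0\longto S(-3)^2\xrightarrow{\ [\phi_1\ \phi_2]\ }Z\xrightarrow{\ \delta\ }J(-2)\longto0,
\end{equation}
where $J\subseteq S$ is an unmixed ideal of height two with $e(S/J)=3-e(R)\leq2$.
\end{thm}

\begin{proof}
Fix $s\in Z$. The functional $w\mapsto\det[\phi_1\ \phi_2\ s\ w]$ on $F$ vanishes on $Z$, because $Z$ has rank three. It is therefore proportional to $\partial$ over the fraction field of $S$. As $(q_1,\dots,q_4)$ is primitive, Lemma \ref{primitive}(a) provides a unique $\delta(s)\in S$ such that
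\begin{equation}\label{delta}
\det[\phi_1\ \phi_2\ s\ w]=\delta(s)\,\partial w\qquad\text{for all }w\in F.
\end{equation}
The map $\delta\colon Z\to S$ is $S$-linear and lowers degrees by two. Let $J$ be its image.

Clearly $\delta(\phi_1)=\delta(\phi_2)=0$, and $\phi_1,\phi_2$ are independent over the fraction field. If $\delta(s)=0$, then $s=a\phi_1+b\phi_2$ with $a,b$ in the fraction field. Since $s\wedge\phi_2=a(\phi_1\wedge\phi_2)$ and $\phi_1\wedge s=b(\phi_1\wedge\phi_2)$, Lemma \ref{primitive}(a) shows that $a,b\in S$. Thus \eqref{sequence} is exact.

The ideal $J$ is proper because $Z_2=0$. Taking $s=\kappa_{ij}$ and $w=e_i$ in \eqref{delta}, we find
\begin{equation}\label{minors}
\delta(\kappa_{ij})=\det[\phi_1\ \phi_2\ e_j\ e_i].
\end{equation}
Up to sign, these are the entries of $\phi_1\wedge\phi_2$. They have no common factor, so $\hgt J\geq2$.

Let $P\supseteq J$ be a prime of height at least three. As $Z$ is a second syzygy module of $R$, we have $\depth Z_P\geq2$. The depth lemma \cite[1.2.9]{BH} applied to \eqref{sequence} gives
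\[
\depth J_P\geq\min\{\depth Z_P,\ \hgt P-1\}\geq2,
\]
and hence $\depth(S_P/J_P)\geq1$. So $P$ is not associated to $S/J$, and $J$ is unmixed of height two.

Finally, set $n=\dim S$. Taking Hilbert series in $0\to Z\to F\to S\to R\to0$ and in \eqref{sequence} yields
\[
H_R(t)+t^2H_{S/J}(t)=\frac{1-3t^2+2t^3}{(1-t)^n}=\frac{1+2t}{(1-t)^{n-2}}.
\]
Multiplying by $(1-t)^{n-2}$ and setting $t=1$, we obtain $e(R)+e(S/J)=3$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{two}, there are independent linear syzygies $\phi_1,\phi_2$. If $\phi_1\wedge\phi_2$ is not primitive, then $R$ has table (i) or (ii) by Lemma \ref{factor} and Proposition \ref{easy}. Otherwise, let $J$ be the ideal of Theorem \ref{key}.

Since $Z$ vanishes in degrees below three, the first map in \eqref{sequence} remains injective after tensoring with $k$. By the long exact sequence of Tor, the graded Betti numbers of $Z$ are those of $J(-2)$ together with two more generators of degree three.

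By Proposition \ref{koszul}, the module $Z$ is generated in degrees at most four, so $J$ is generated in degrees at most two. In particular, if $J$ falls under case (c) of Lemma \ref{small}, then $\deg h=2$. That lemma therefore leaves three possibilities:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{l|l|c}
Minimal resolution of $J$ & Minimal resolution of $Z$ & Table\\ \hline
$S(-2)\to S(-1)^2$ & $S(-4)\to S(-3)^4$ & (i)\\
$S(-3)\to S(-1)\oplus S(-2)$ & $S(-5)\to S(-3)^3\oplus S(-4)$ & (iii)\\
$S(-4)\to S(-3)^4\to S(-2)^4$ & $S(-6)\to S(-5)^4\to S(-3)^2\oplus S(-4)^4$ & (iv)
\end{tabular}
\end{center}
Appending $S(-2)^4\to S$ to the resolution of $Z$ gives the minimal resolution of $R$, with the table indicated. In all four tables the total Betti numbers are $(1,4,4,1)$ or $(1,4,6,4,1)$, so $\beta_i^S(R)\leq\binom4i$.
\end{proof}

\begin{rmk}
For $I=(xa,xb,yc,yd)$ in six variables, take $\phi_1=be_1-ae_2$ and $\phi_2=de_3-ce_4$. Then $J=(a,b)(c,d)$, and $R$ has table (iv). Here $I$ has minimal primes of heights two, three, and four, although $J$ is unmixed. All four tables are realized by monomial ideals \cite[Table 2.1]{MM1}.
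\end{rmk}

\section{Weakening the Koszul Hypothesis}\label{extension}

It is shown in \cite[4.1]{MM1} that two independent linear syzygies already force $\pd_SR\leq4$. One more step shows that they force the full conclusion of the Main Theorem.

\begin{thm}
Let $I$ be a height two ideal minimally generated by four quadrics. Then $R=S/I$ has one of the Betti tables \textnormal{(i)--(iv)} if and only if $\beta_{2,3}^S(R)\geq2$.
\end{thm}

\begin{proof}
Each of the tables has $\beta_{2,3}\geq2$. For the converse, choose independent linear syzygies $\phi_1,\phi_2$. The proof of the Main Theorem applies once we exclude the case $J=P^2+(h)$ of Lemma \ref{small}(c) with $P=(x,y)$ and $\deg h\geq3$.

In that case $J_1=0$, so $\dim_kZ_3=2$. Moreover, the minors \eqref{minors} are quadrics of $J$ and so lie in $P^2$. Every $s=\sum s_je_j\in Z$ satisfies $q_is=\sum_js_j\kappa_{ij}$, and applying $\delta$ gives $q_ih\in P^2$. As $P/P^2$ is free over $S/P$, it follows that $I\subseteq P$.

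Suppose that a nonzero linear syzygy has all of its entries in $P$. It amounts to a relation $xq+yq'=0$ between nonzero quadrics of $I$. After a change of generators, we then have $I=(xz,yz,q_3,q_4)$ for a linear form $z$. The relation between $xz$ and $yz$ and the memberships $zq_3,zq_4\in(xz,yz)$ give three independent linear syzygies, a contradiction.

Hence $\phi_1,\phi_2$ are independent modulo $P$, and Lemma \ref{primitive}(b) applies over $S/P$. After a change of generators, the first row $(v_1,v_2)$ of $[\phi_1\ \phi_2]$ is such that $x,y,v_1,v_2$ are independent, and every other row $(\ell_1,\ell_2)$ has entries in $P$. The condition $v_1\ell_2-v_2\ell_1\in P^2$ forces $\ell_1=\ell_2=0$. But then $v_1q_1=\partial\phi_1=0$, which is absurd.
\end{proof}

\end{document}
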